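\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ev}{ev}

\title[On relations between supersymmetric polynomials]{On defining relations for rings of supersymmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sergeev's presentations of the polynomial, partially polynomial and Laurent supersymmetric rings $\Lambda_{m,n}$, $\Lambda^{+y}_{m,n}$ and $\Lambda^{\pm}_{m,n}$. The determinantal relations are reduced to a linear recurrence, which is solved by dividing one series by another. A single argument covers the three rings, over $\Z$ and for all $m,n\ge0$, without constructing bases or spanning sets for them. We also recover the tensor decompositions for $n\ge m$ and the bases of Jacobi--Trudi type.
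\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ring of symmetric polynomials in $x_1,\dots,x_m$ is a polynomial ring on the complete symmetric polynomials $h_1,\dots,h_m$ (see \cite{Ma}). Its supersymmetric analogues $\Lambda_{m,n}\subset\Lambda^{+y}_{m,n}\subset\Lambda^{\pm}_{m,n}$ have a richer structure. The largest of them is the ring of supercharacters of the supergroup $GL(m|n)$ \cite{SV}. Natural generators of these rings come from the coefficients $h_k$ and $h_k^{\infty}$ of the expansions of
$$
\frac{(1-y_1z)\cdots(1-y_nz)}{(1-x_1z)\cdots(1-x_mz)}
$$
at zero and at infinity. Kantor and Trishin \cite{KT} found determinantal relations between the $h_k$. Khudaverdian and Voronov \cite{KV} observed that the differences $H_k=h_k-h_k^\infty$, $k\in\Z$, satisfy a linear recurrence of order $m$, so that their Hankel determinants of order $m+1$ vanish. The main theorem of Sergeev's paper \cite{S} says that the relations
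$$
\det(H_{i_a+b-1})_{1\le a,b\le m+1}=0
$$
are defining for each of the three rings, where for $\Lambda_{m,n}$ one takes all $i_a>n-m$ \cite[Theorem 2.12 and Corollaries 3.12, 3.13, 4.8]{S}.

The proof in \cite{S} first settles the case $n=0$ by means of a Jacobi--Trudi formula and an identity for minors. Then, for $\Lambda^{+y}_{m,n}$ and again for $\Lambda^{\pm}_{m,n}$, it constructs a basis and shows by nested inductions that the corresponding elements span the abstractly presented ring. The polynomial case uses this reduction once more, together with the known generators of $\Lambda_{m,n}$.

Here we prove the same result, Theorem \ref{main}, by a shorter route. Let $F$ be the polynomial ring on the generators and $J_p\subset F$ the ideal of the determinants of order $p$. We adjoin to $F$ the coefficients of the recurrence, and impose the recurrence itself in place of the determinantal relations. The resulting ring is identified by a division of series: it is the ring $A$ of all (Laurent) polynomials symmetric in $x$ and in $y$ separately (Lemma \ref{rec}). A factorisation of the Vandermonde determinant then gives a surjection $A\to J_m/J_{m+1}$ (Lemma \ref{heine}). The composite
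$$
A\longrightarrow J_m/J_{m+1}\longrightarrow A
$$
with the natural map is multiplication by $\pm\prod(x_i-y_j)$. So the second map is injective and its image is known. This supplies both the base and the step of the only induction in the proof. The outside facts we use are the fundamental theorem on symmetric polynomials and the fact that Schur polynomials span the symmetric polynomials.

Several ingredients are borrowed. The induction by the substitution $x_m=y_n$ is used in \cite{St,SV,S}. Lemma \ref{minors} is \cite[Lemma 3.5, parts 5 and 6]{S}, and we reprove it by the classical factorisation of a Hankel matrix. Lemma \ref{heine}, which takes the place of the row expansions in \cite{S}, is the computation behind Heine's formula for orthogonal polynomials \cite[\S2.2]{Sz}; see also \cite{LT} for the symbolic method. Adjoining the recurrence is the algebraic form of the standard desingularisation of the secant varieties of a rational normal curve (see \cite{RS}). Our contribution is to combine Lemmas \ref{rec} and \ref{heine} so that all the basis and spanning arguments become unnecessary.

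The proof occupies Sections 2 and 3. Section 4, which is not needed for it, treats the determinantal bases of \cite{S}.

\section{Supersymmetric polynomials}

In this section we fix the notation and compute the determinants. Let $m,n\ge0$ and $d=n-m$. Empty products and empty determinants are equal to $1$. We treat three cases together.

\begin{definition}
Let $A$ be the ring of $S_m\times S_n$-invariants in
$$
\text{(i) }\ \Z[x,y],\qquad \text{(ii) }\ \Z[x^{\pm1},y],\qquad \text{(iii) }\ \Z[x^{\pm1},y^{\pm1}],
$$
where $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$. Put
$$
\Lambda=\Lambda(m,n)=\Big\{f\in A\ \Big|\ x_i\frac{\partial f}{\partial x_i}+y_j\frac{\partial f}{\partial y_j}\in(x_i-y_j)\ \text{ for all } i,j\Big\}.
$$
In the three cases this ring is denoted by $\Lambda_{m,n}$, $\Lambda^{+y}_{m,n}$ and $\Lambda^{\pm}_{m,n}$ respectively. (The invariance is left implicit in the definitions in \cite{S}.)
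\end{definition}

Write $\rho=\prod_{i,j}(x_i-y_j)$. If $mn=0$, then $\rho=1$ and $\Lambda=A$.

\begin{lemma}\label{ev}
For $mn>0$ the substitution $x_m=y_n$ defines a homomorphism $\ev:\Lambda(m,n)\to\Lambda(m-1,n-1)$ with kernel $\rho A$.
\end{lemma}

\begin{proof}
By symmetry and the chain rule, $f\in A$ belongs to $\Lambda$ exactly when $f|_{x_m=y_n=c}$ does not depend on $c$. Hence $\ev$ is well defined and $\rho A$ lies in its kernel. Conversely, an element of the kernel is divisible by $x_m-y_n$, hence by all the pairwise non-associate primes $x_i-y_j$, hence by $\rho$. The quotient is invariant because $\rho$ is.
\end{proof}

\begin{definition}
Put $P(z)=\prod_i(1-x_iz)$ and $Q(z)=\prod_j(1-y_jz)$. Denote the expansions of $Q/P$ at zero and at infinity by
$$
h(z)=\sum_{k\ge0}h_kz^k,\qquad
h^\infty(z)=\sum_{k\le d}h^\infty_kz^k=\beta\sum_{k\ge0}h_k^*z^{d-k},
$$
where $\beta=(-1)^d\,y_1\cdots y_n/(x_1\cdots x_m)$ and $h_k^*=h_k(x^{-1},y^{-1})$. Coefficients outside the indicated ranges are zero. Put $H_k=h_k-h_k^\infty$ for $k\in\Z$.
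\end{definition}

The substitution $x_m=y_n$ cancels a factor of $Q$ against a factor of $P$. Therefore $h_k\in\Lambda_{m,n}$, $h_k^\infty\in\Lambda^{+y}_{m,n}$ and $\beta,h_k^*\in\Lambda^\pm_{m,n}$, and $\ev$ takes each of them to the element of the same name.

\begin{definition}
For a sequence $w=(w_k)_{k\in\Z}$ and $I=(i_1,\dots,i_p)\in\Z^p$ put
$$
R_I(w)=\det(w_{i_a+b-1})_{1\le a,b\le p}.
$$
Let $\Delta_p=\det(x_a^{b-1})_{1\le a,b\le p}=\prod_{a<b\le p}(x_b-x_a)$, and for $I\in\Z^m$ put
$$
s_I=\det(x_b^{\,i_a-d-1})_{1\le a,b\le m}\big/\Delta_m .
$$
\end{definition}

\begin{lemma}\label{minors}
Let $\varepsilon=(-1)^{m(m-1)/2}$. Then $R_I(H)=0$ for $I\in\Z^{m+1}$, and $R_I(H)=\varepsilon\rho\, s_I$ for $I\in\Z^m$.
\end{lemma}

\begin{proof}
Decompose $Q/P$ into partial fractions:
$$
\frac{Q(z)}{P(z)}=G(z)+\sum_{l=1}^m\frac{\alpha_l\,x_l^{-d-1}}{1-x_lz},\qquad
\alpha_l=\frac{\prod_j(x_l-y_j)}{\prod_{i\ne l}(x_l-x_i)},
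$$
with $G$ polynomial in $z$. The two expansions of $G$ coincide, and those of $1/(1-x_lz)$ differ by $\sum_{k\in\Z}x_l^kz^k$. Thus $H_k=\sum_l\alpha_lx_l^{k-d-1}$, and
$$
H_{i_a+b-1}=\sum_{l=1}^m x_l^{\,i_a-d-1}\cdot\alpha_l\cdot x_l^{b-1}.
$$
So the matrix with these entries has rank at most $m$. If its order is $m$, its determinant is $s_I\Delta_m\cdot\alpha_1\cdots\alpha_m\cdot\Delta_m=\varepsilon\rho\,s_I$.
\end{proof}

\section{Generators and relations}

In case (i) we call an integer $k$ \emph{admissible} if $k>d$. In cases (ii) and (iii) every integer is admissible. A sequence $I$ is admissible if all its terms are.

Let $\Gamma$ be $\Z[x]^{S_m}$ in case (i) and $\Z[x^{\pm1}]^{S_m}$ otherwise, and let $e_j$ denote the elementary symmetric polynomials. We use two classical facts \cite[I.2, I.3]{Ma}, whose Laurent versions follow by clearing denominators. First, $A$ is the polynomial ring $\Gamma[e_1(y),\dots,e_n(y)]$, with $e_n(y)$ inverted in case (iii). Second, the $s_I$ with $I$ admissible span $\Gamma$ over $\Z$.

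\begin{definition}
Define a polynomial ring $F$, a series $v(z)$ and a homomorphism $\varphi=\varphi_{m,n}:F\to\Lambda$ by $\varphi(u_k)=h_k$ and the table
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & \text{free generators of }F & v(z) & \varphi\\ \hline
\text{(i)} & u_1,u_2,\dots & 0 & \\
\text{(ii)} & u_1,u_2,\dots,\ v_0,v_1,\dots & \sum_{k\ge0}v_kz^{d-k} & v_k\mapsto\beta h_k^*\\
\text{(iii)} & t,\ u_1,u_2,\dots,\ v_1,v_2,\dots & t\sum_{k\ge0}v_kz^{d-k} & t\mapsto\beta,\ v_k\mapsto h_k^*
\end{array}
$$
where $v_0=1$ in case (iii). Put
$$
u(z)=1+\sum_{k\ge1}u_kz^k,\qquad w(z)=\sum_{k\in\Z}w_kz^k=u(z)-v(z).
$$
Let $J_p\subset F$ be the ideal generated by the $R_I(w)$ with $I\in\Z^p$ admissible. In particular $J_0=F$.
\end{definition}

The quotients $F/J_{m+1}$ are the rings $U_{m,n}$, $U^+_{m,n}$ and $U^\pm_{m,n}$ of \cite{S}. Note that $F$ and $J_p$ depend on $m,n$ only through $d$. Homomorphisms will be applied to series coefficientwise. Thus $\varphi(u)=h$, and $\varphi(v)=h^\infty$ in cases (ii) and (iii). In all cases $\varphi(w_k)=H_k$ for admissible $k$.

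Extend $\varphi$ to a homomorphism of $\Gamma$-algebras $\Phi:F\otimes_\Z\Gamma\to A$. Let $N\subset F\otimes\Gamma$ be the ideal generated by the elements
$$
r_k=\sum_{j=0}^m(-1)^je_j(x)\,w_{k+m-j},\qquad k\ \text{admissible}.
$$
In other words, $r_k$ is the coefficient of $z^{k+m}$ in $P(z)w(z)$.

\begin{lemma}\label{rec}
The homomorphism $\Phi$ is surjective and its kernel is $N$.
\end{lemma}

\begin{proof}
In case (i) the equations $r_k=0$ say that $Pu$ is a polynomial of degree at most $n$. In the other cases they say that $Pu=Pv$. Since $Ph=Q=Ph^\infty$, the map $\Phi$ factors through $B=(F\otimes\Gamma)/N$. We construct an inverse of $\Phi:B\to A$.

Over $B$ we have in all cases
$$
Pu=1+q_1z+\dots+q_nz^n
$$
for some $q_j\in B$, because $Pv$ contains no powers of $z$ above $z^n$. In case (iii) the constant term of $Pu=Pv$ gives $1\in tB$, so $t$ and the coefficient $(-1)^me_m(x)\,t$ of $z^n$ are units of $B$. Hence in all cases $e_j(y)\mapsto(-1)^jq_j$ defines a homomorphism of $\Gamma$-algebras $\Psi:A\to B$ with $\Psi(Q)=Pu$.

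We have $\Phi\Psi(Q)=Ph=Q$, so $\Phi\Psi$ is the identity. Next, $P\,\Psi(h)=\Psi(Q)=Pu$, and $P$ is invertible in $B[[z]]$, so $\Psi\Phi(u)=u$. In cases (ii) and (iii) we also have $P\,\Psi(h^\infty)=\Psi(Q)=Pv$. Here the leading coefficient of $P$ is a unit, so $P$ is invertible in $B((z^{-1}))$ and $\Psi\Phi(v)=v$. Thus $\Psi\Phi$ fixes all generators of $F$: in case (iii) it fixes $t$ and $tv_k$, hence $v_k$, as $t$ is a unit. So $\Psi\Phi$ is the identity too.
\end{proof}

\begin{lemma}\label{heine}
There is an $F$-linear map $D:F\otimes\Gamma\to F$ such that

$1)$ $D(s_I)=R_I(w)$ for all admissible $I\in\Z^m$;

$2)$ $D(N)\subset J_{m+1}$.
\end{lemma}

\begin{proof}
Let $C_p$ be $F[x_1,\dots,x_p]$ in case (i) and $F[x_1^{\pm1},\dots,x_p^{\pm1}]$ otherwise. Define an $F$-linear map $L_p:C_p\to F$ on monomials by
$$
L_p\big(x_1^{i_1-d-1}\cdots x_p^{i_p-d-1}\big)=w_{i_1}\cdots w_{i_p},\qquad I\ \text{admissible}.
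$$
If the $a$-th row of a determinant involves only $x_a$ for each $a$, then $L_p$ can be applied entry by entry, and likewise for columns. Therefore
$$
L_p\big(x_1^{i_1-d-1}\cdots x_p^{i_p-d-1}\Delta_p\big)=L_p\det\big(x_a^{(i_a+b-1)-d-1}\big)=R_I(w),
$$
and so $L_p(C_p\Delta_p)=J_p$. Put
$$
D(f)=L_m\big(f\,x_1^0x_2^1\cdots x_m^{m-1}\Delta_m\big).
$$
Then $D(s_I)=L_m\det\big(x_b^{(i_a+b-1)-d-1}\big)=R_I(w)$, which is $1)$. Further,
$$
\Delta_{m+1}=\Delta_m\prod_{i=1}^m(x_{m+1}-x_i)=\Delta_m\sum_{j=0}^m(-1)^je_j(x)\,x_{m+1}^{m-j}.
$$
Hence for every $g\in C_m$ and every admissible $k$
$$
L_m(g\,r_k\,\Delta_m)=L_{m+1}\big(g\,x_{m+1}^{k-d-1}\Delta_{m+1}\big)\in J_{m+1},
$$
which gives $2)$.
\end{proof}

We can now prove Sergeev's theorem.

\begin{thm}\label{main}
For all $m,n\ge0$ and in each of the three cases, the homomorphism $\varphi:F\to\Lambda$ is surjective with kernel $J_{m+1}$. That is,
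$$
U_{m,n}\cong\Lambda_{m,n},\qquad U^+_{m,n}\cong\Lambda^{+y}_{m,n},\qquad U^\pm_{m,n}\cong\Lambda^\pm_{m,n}.
$$
\end{thm}

\begin{proof}
The admissible $s_I$ span $F\otimes\Gamma$ over $F$. So by Lemmas \ref{minors} and \ref{heine} the image of $D$ is $J_m$, and
$$
\varphi(Df)=\varepsilon\rho\,\Phi(f)\qquad\text{for all } f\in F\otimes\Gamma .
$$
If $\varphi(Df)=0$, then $\Phi(f)=0$ since $A$ is a domain. Then $f\in N$ by Lemma \ref{rec}, and so $Df\in J_{m+1}$. As $\Phi$ is surjective, and $\varphi(J_{m+1})=0$ by Lemma \ref{minors}, we obtain
\begin{equation}\label{key}
\varphi(J_m)=\rho A,\qquad J_m\cap\ker\varphi\subset J_{m+1}\subset\ker\varphi .
\end{equation}

We use induction on $\min(m,n)$. Let $mn=0$. Then $\rho A=\Lambda$, and we claim that $J_m=F$. For $m=0$ this holds by definition. For $n=0$ the sequence $I=(0,-1,\dots,1-m)$ is admissible and $R_I(w)=\det(w_{b-a})=1$, because $w_0=1$ and $w_k=0$ for $-m<k<0$. So \eqref{key} is the assertion of the theorem.

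Let $mn>0$. By induction $\ev\circ\,\varphi=\varphi_{m-1,n-1}$ is surjective with kernel $J_m$. Hence $\ker\varphi\subset J_m$, and $\Lambda=\varphi(F)+\rho A$ by Lemma \ref{ev}. Now \eqref{key} gives $\ker\varphi=J_{m+1}$ and $\Lambda=\varphi(F)$.
\end{proof}

The decompositions of \cite[Corollaries 3.14, 3.15]{S} can be read off from the relations.

\begin{corollary}
For $n\ge m$ there are ring isomorphisms
$$
\Lambda^{+y}_{m,n}\cong\Lambda^{+y}_{m,m}\otimes\Lambda_{0,n-m},\qquad
\Lambda_{m,n}\cong\Lambda_{m,m}\otimes\Lambda_{0,n-m},
$$
the first of which preserves the grading.
\end{corollary}

\begin{proof}
Since $d\ge0$, in cases (i) and (ii) the ring $F$ is freely generated by $u_1,\dots,u_d$ and the $w_k$ with $k$ admissible. The relations involve only the $w_k$. So $\Lambda\cong W\otimes\Z[u_1,\dots,u_d]\cong W\otimes\Lambda_{0,d}$, where $W$ is generated by these $w_k$ subject to the relations, and $u_k,w_k$ have degree $k$. In case (ii) the graded ring $W$ does not depend on $n$. In case (i) the ring $W$ does not depend on $n$ after a shift of indices by $d$. Taking $n=m$ identifies $W$ with $\Lambda(m,m)$.
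\end{proof}

\section{Jacobi--Trudi determinants and bases}

For completeness we derive the bases of \cite[Section 5]{S}. We follow the argument given there, but perform all the column operations at once, which removes the need for composite Schur functions.

For a non-increasing $\lambda\in\Z^m$ put $E_\lambda(x)=\det(x_b^{\lambda_a+m-a})/\det(x_b^{m-a})$, and define $E_\mu(y)$ for non-increasing $\mu\in\Z^n$ in the same way. The products $E_\lambda(x)E_\mu(y)$ form a basis of $A$, where $\mu$ must be a partition in case (ii), and both $\lambda$ and $\mu$ in case (i). We also use the dual Jacobi--Trudi formula $E_\pi=\det(e_{\pi'_i-i+j})_{1\le i,j\le M}$, valid for a partition $\pi$ with conjugate $\pi'$ and any $M\ge\pi_1$ \cite[I.3]{Ma}.

\begin{definition}
Let $\lambda\in\Z^p$ and $\mu\in\Z^q$ be non-increasing, where $0\le p\le m$ and $q=p+d\ge0$. Let $\tau$ and $\nu$ be the partitions formed by the positive terms of $\mu$ and of $-\mu$. Put $k=\tau_1$, $l=\nu_1$ (zero for an empty partition) and
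$$
\sigma=(\nu'_l,\dots,\nu'_1,\ \lambda_1,\dots,\lambda_p,\ \tau'_1,\dots,\tau'_k).
$$
Let $K_{\lambda,\mu}$ be the determinant of order $l+p+k$ whose $(i,j)$ entry is $h^*_{\sigma_i+i-j}$ in the first $l$ rows, $H_{\sigma_i-i+j}$ in the next $p$ rows and $h_{\sigma_i-i+j}$ in the last $k$ rows.
\end{definition}

\begin{thm}
The elements $K_{\lambda,\mu}$ form a $\Z$-basis of $\Lambda^\pm_{m,n}$. Those with $\mu$ a partition form a basis of $\Lambda^{+y}_{m,n}$. Those with $\mu$ a partition and all $\lambda_i\ge q$ form a basis of $\Lambda_{m,n}$.
\end{thm}

\begin{proof}
Each family lies in the ring in question. For the last one, note that only $H_c$ with $c>q-p=d$ occur, and these equal $h_c$.

Let $(p,q)=(m,n)$. For all $j>m$ simultaneously, replace the column $X_j$ by $\sum_{a=0}^m(-1)^ae_a(x)X_{j-a}$. This does not change the determinant. Since $Ph=Ph^\infty=Q$ and $h^*_c=\beta^{-1}h^\infty_{d-c}$, in these columns the entries $h_c^*$, $H_c$, $h_c$ become $\beta^{-1}Q_{d-c}$, $0$, $Q_c$, where $Q_c=(-1)^ce_c(y)$. Therefore
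$$
K_{\lambda,\mu}=\pm\beta^{-l}\det(H_{\lambda_a-l-a+b})_{1\le a,b\le m}\ \det(e_{\kappa_i-i+j}(y))_{1\le i,j\le l+k},
$$
where $\kappa=(n-\nu'_l,\dots,n-\nu'_1,\tau'_1,\dots,\tau'_k)$ is conjugate to $(\mu_1+l,\dots,\mu_n+l)$. The first determinant is $\pm\rho\,e_m(x)^{-l-n}E_\lambda(x)$ by Lemma \ref{minors}, and the second is $e_n(y)^lE_\mu(y)$. Hence
$$
K_{\lambda,\mu}=\pm\rho\,e_m(x)^{-n}E_\lambda(x)E_\mu(y).
$$
So in each case the members of the family with $p=m$ form a basis of $\rho A$. If $mn=0$, there are no other members and $\rho A=\Lambda$. If $mn>0$, then by induction $\ev$ takes the other members to a basis of $\Lambda(m-1,n-1)$, and Lemma \ref{ev} completes the proof.
\end{proof}

\begin{remark}
We have adjusted two details of the statements in the arXiv version of \cite{S}. The parts of $\nu'$ are listed in reverse order, since otherwise two rows coincide for $\nu=(2,1)$. The condition $\lambda_i\ge q$ is needed for $\Lambda_{m,n}$, since $K_{0,0}=1-y/x$ when $m=n=1$. The interpretation of $K_{\lambda,\mu}$ as Euler supercharacters is a separate result \cite[Proposition 5.10]{S}, which we neither use nor reprove.
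\end{remark}

\section{Example}

We illustrate the proof of Theorem \ref{main} for $m=n=1$ in case (iii). Here $\Gamma=\Z[x^{\pm1}]$, $A=\Z[x^{\pm1},y^{\pm1}]$ and $H_k=(x-y)x^{k-1}$. The recurrence is $r_k=w_{k+1}-xw_k=0$, and Lemma \ref{rec} solves it: with $y=x-u_1$,
$$
u_k=(x-y)x^{k-1},\qquad v_k=(x^{-1}-y^{-1})x^{1-k}\quad(k\ge1),\qquad t=y/x.
$$
The map $D$ sends $x^{i-1}$ to $w_i$, and it turns the recurrence into the defining relations:
$$
D(x^{i-1}r_k)=\begin{vmatrix}w_i&w_{i+1}\\ w_k&w_{k+1}\end{vmatrix}.
$$
So $D$ induces a surjection $A\to J_1/J_2$, whose composite with $\varphi$ is multiplication by $x-y$. Hence $\varphi$ maps $J_1/J_2$ isomorphically onto $(x-y)A$. Since $F/J_1=\Z$, it maps $F/J_2$ isomorphically onto $\Z\oplus(x-y)A=\Lambda^\pm_{1,1}$.

\end{document}
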